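\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint,slashed}
\usepackage{hyperref}
\newtheorem{mthm}{Theorem}
\newtheorem{defn}{Definition}[section]
\newtheorem{thm}[defn]{Theorem}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\slashed D}
\newcommand{\p}{\slashed\partial}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\supp}{supp}

\title[Stationary Dirac-harmonic maps]{Partial regularity and its failure for stationary Dirac-harmonic maps}
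\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
In every dimension $m\ge4$ we construct stationary Dirac-harmonic maps into a closed Riemannian manifold that are discontinuous on a set of almost full measure. On flat three-dimensional domains we prove smoothness outside a closed set of zero length, provided that the target is homogeneous or the spinor lies in $L^p$ for some $p>4$.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Dirac-harmonic maps couple a harmonic map to a harmonic spinor along it. Chen, Jost, Li and Wang \cite{CJLW06} introduced them as a version of the supersymmetric nonlinear sigma model with commuting fields. On surfaces, weak solutions with values in a closed Riemannian manifold are smooth. In higher dimensions even a weakly harmonic map can be discontinuous everywhere \cite{Ri95}, so one also requires criticality under variations of the domain. The theorem of Evans \cite{Ev} and Bethuel \cite{Be} then says that a harmonic map in dimension $m$ is smooth outside a closed $\mathcal H^{m-2}$-null set. We investigate whether this theorem survives the coupling to a spinor.

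Let $M$ be an open subset of $\R^m$, or the flat torus $\T^m=\R^m/2\pi\mathbb Z^m$ with the trivial spin structure. Its spinor bundle is $M\times\Sigma$, where $\Sigma$ has real dimension $\sigma=2^{[m/2]+1}$. Let $N$ be a smooth closed Riemannian manifold, isometrically embedded in $\R^d$. The Lagrangian
\begin{equation}\label{eq:L}
\mathcal L(\phi,\psi)=\frac12\int_M|\nabla\phi|^2+\ip{\psi}{\D\psi},
\end{equation}
in which $\D=e_\alpha\cdot\nabla_\alpha$ is the Dirac operator along $\phi$, is defined on
\[
\mathcal X^w(M,N)=\bigl\{(\phi,\psi)\in W^{1,2}(M,N)\times(W^{1,4/3}\cap L^4)(M,\Sigma\otimes\R^d):\ \psi\in\Sigma\otimes T_\phi N\text{ a.e.}\bigr\}.
\]
Its stress-energy tensor is
\begin{equation}\label{eq:T}
T_{\alpha\beta}=\ip{\partial_\alpha\phi}{\partial_\beta\phi}-\tfrac12|\nabla\phi|^2\delta_{\alpha\beta}+\tfrac12\ip{\psi}{e_\alpha\cdot\nabla_\beta\psi}.
\end{equation}

\begin{defn}[Wang--Xu \cite{WX}]
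A critical point of \eqref{eq:L} in $\mathcal X^w(M,N)$ is a \emph{weakly Dirac-harmonic map}. It is \emph{stationary} if it is also critical under variations of the domain, that is, if $\partial_\alpha T_{\alpha\beta}=0$ in the sense of distributions.
\end{defn}

From dimension four on, the Evans--Bethuel theorem fails for these maps.

\begin{mthm}\label{thm:A}
Let $m\ge4$ and $N=\T^{3m}\times\mathbb S^{3\sigma}$. For every nonempty closed nowhere dense set $K\subset\T^{m-1}$ there are a smooth Riemannian metric $g$ on $N$ and a stationary Dirac-harmonic map $(\phi,\psi)$ from $\T^m$ to $(N,g)$ with the following properties.
\begin{enumerate}
\item The pair is smooth outside $K\times\T^1$, and $\phi$ is essentially discontinuous at every point of $K\times\T^1$.
\item We have $\nabla\phi\in L^q$ for $q<m-1$, $\psi\in L^p$ for $p<2m-2$, and $\nabla\psi\in L^q$ for $q<(2m-2)/3$.
\item The pair is the strong limit in $W^{1,2}\times(W^{1,4/3}\cap L^4)$ of smooth Dirac-harmonic maps into $(N,g_J)$, where $g_J\to g$ in $C^\infty$.
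\end{enumerate}
In particular, the singular set can fill $\T^m$ up to a set of arbitrarily small Lebesgue measure.
\end{mthm}

Dimension three behaves differently.

\begin{mthm}\label{thm:B}
Let $M\subset\R^3$ be open and let $(\phi,\psi)$ be a stationary Dirac-harmonic map from $M$ to $N$. Assume either that
\begin{enumerate}
\item[(i)] the isometry group of $N$ is transitive, or that
\item[(ii)] $\psi\in L^p_{\rm loc}(M)$ for some $p>4$.
\end{enumerate}
Then $(\phi,\psi)$ is smooth outside a relatively closed set of vanishing $\mathcal H^1$-measure.
\end{mthm}

Thus, for $4<p<6$ and $m\ge3$, partial regularity for all closed targets and all spinors in $L^p$ holds exactly when $m=3$.

On surfaces, regularity was proved for spheres in \cite{CJLW05}, for hypersurfaces in \cite{Zh09}, and for all closed Riemannian targets in \cite{WX,CJWZ}. Ai and Zhu \cite{AZ}, extending \cite{Zh13}, treated stationary Lorentzian targets. The analytic results of \cite{WX,SZ,AZ} hold in every dimension, but they assume that a Morrey norm is small, that is, they assume smallness on all balls at once. For harmonic maps the monotonicity formula reduces this to smallness on one ball. For Dirac-harmonic maps that formula contains a spinor term without a sign.

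Wang and Xu \cite[Thm.~1.8]{WX} controlled this term, and obtained partial regularity, under the additional hypothesis $\nabla\psi\in L^q$ with $q>2m/3$. This implies $\psi\in L^p$ for some $p>2m$, and makes the spinor subcritical under scaling. Hypotheses of this kind are also used in the later works \cite{JWZ,JZ}. To our knowledge it was not known whether any such hypothesis is needed. Theorem~\ref{thm:A} shows that one is needed for $m\ge4$, and that the exponent $2m/3$ cannot be lowered by more than $2/3$. Passing to $\R\times N$ gives the same failure for the static Lorentzian targets included in \cite{AZ}. Theorem~\ref{thm:B} removes the hypothesis in dimension three for homogeneous targets. For general targets it lowers the exponent of the spinor from the scaling value $6$ to any number above $4$.

Theorem~\ref{thm:B} follows from a regularity criterion on a single ball.

\begin{mthm}\label{thm:C}
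Let $p>4$, or let $p=4$ and $N$ be homogeneous. There is $\epsilon=\epsilon(N,p)>0$ such that every stationary Dirac-harmonic map from $B_2\subset\R^3$ to $N$ with
\[
\int_{B_2}|\nabla\phi|^2+|\psi|^p\le\epsilon
\]
is smooth in $B_{1/2}$.
\end{mthm}

The proof of Theorem~\ref{thm:A} starts from a smooth solution on $\R^{m-1}\times\T^1$ that decays exponentially away from an axis. We call it a string. Shrinking it by a factor $k$ leaves energy of order $k^{3-m}$ in the unit ball. We place infinitely many thin strings in $\T^m$ and absorb the cut-off errors into the target. Two ideas are borrowed here. Solving the Dirac equation for the connection, with the spinor prescribed, goes back to Loss and Yau \cite{LY}. Passing to the graph of the map, and correcting the target metric so as to cancel smooth errors, is the device of Jiang, Li and Yu \cite{JLY}. They used it to construct stationary harmonic maps with $\mathcal H^{m-2}$-null singular sets of dimension $m-2$.

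For Theorem~\ref{thm:C} we show that the scaled energy of the map decays, while we allow the scaled $L^4$-norm of the spinor to grow. In dimension three the set where the spinor concentrates misses most planes. We can therefore apply the Pohozaev identity on cubes whose faces avoid it.

Some cases remain open. We do not decide the endpoint $p=4$ for non-homogeneous targets in dimension three, or the optimal exponent for $m\ge4$, and we do not treat curved domains. The metric in Theorem~\ref{thm:A} is part of the construction, so that theorem makes no claim about round spheres or real-analytic targets.

Section~\ref{sec:pre} fixes conventions. Section~\ref{sec:EL} reduces the Euler--Lagrange equations for targets of Kaluza--Klein type. Theorem~\ref{thm:A} is proved in Section~\ref{sec:sing}, and Theorems~\ref{thm:B} and~\ref{thm:C} in Section~\ref{sec:three}. Appendix~\ref{sec:app} states the results from analysis that we quote.

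\section{Preliminaries}\label{sec:pre}

Repeated indices are summed and all inner products are real. Clifford multiplication is skew-adjoint, and $\p=e_\alpha\cdot\partial_\alpha$ is the Euclidean Dirac operator. With $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$, weakly Dirac-harmonic maps are the weak solutions of
\begin{equation}\label{eq:EL}
\D\psi=0,\qquad \ip{\tau(\phi)}{\xi}=\tfrac12\ip{\psi}{e_\alpha\cdot R(\xi,\partial_\alpha\phi)\psi}\quad\text{for all }\xi\in T_\phi N,
\end{equation}
where $\tau(\phi)$ is the tension field \cite{CJLW06,WX}. We write the second fundamental form of $N\subset\R^d$ in antisymmetric form, as in \cite{Ri07}. This gives an $\so(d)$-valued one-form $\Omega$ with $|\Omega|\le C|\nabla\phi|$ such that
\begin{equation}\label{eq:ext}
-\Delta\phi=\Omega\cdot\nabla\phi+f,\qquad |f|\le C|\psi|^2|\nabla\phi|,\qquad |\p\psi|\le C|\nabla\phi||\psi|.
\end{equation}
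The equations and stationarity are preserved by passing to
\[
\bigl(\phi(x_0+rx),\ r^{1/2}\psi(x_0+rx)\bigr),
\]
which we call the \emph{rescaling from $B_r(x_0)$}. Since $\psi$ is tangent to $N$, the spinor term in \eqref{eq:T} equals
\[
S_{\alpha\beta}(\psi):=\tfrac12\ip{\psi}{e_\alpha\cdot\partial_\beta\psi}
\]
in the coordinates of $\R^d$. The Dirac equation gives $\tr T=(1-\frac m2)|\nabla\phi|^2$. If $\p h=0$, then $S(h)$ is trace-free and $\partial_\alpha S_{\alpha\beta}(h)=0$.

\begin{thm}[{\cite[Thm.~1.4]{WX}}]\label{thm:WX}
There is $\epsilon_0=\epsilon_0(m,N)>0$ with the following property. If a weakly Dirac-harmonic map satisfies $r^{2-m}\int_{B_r(x)}(|\nabla\phi|^2+|\psi|^4)<\epsilon_0$ for all $x\in B_{r_0}(x_0)$ and $r\le r_0$, then it is smooth near $x_0$.
\end{thm}

We also need Noether's conservation law; compare \cite{He,Br}.

\begin{lem}\label{lem:Noether}
If $\xi$ is a Killing field on $N$ and $(\phi,\psi)$ is weakly Dirac-harmonic, then
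\[
j^\alpha=\ip{\partial_\alpha\phi}{\xi(\phi)}+\tfrac12\ip{\psi}{e_\alpha\cdot(\nabla\xi)\psi}
\]
is divergence-free.
\end{lem}
\begin{proof}
Since $\nabla\xi$ is skew, the first term has divergence $\ip{\tau(\phi)}{\xi}$. By $\D\psi=0$ and the Killing identity $\nabla_X\nabla\xi=R(X,\xi)$, the second has divergence $\frac12\ip{\psi}{e_\alpha\cdot R(\partial_\alpha\phi,\xi)\psi}$. All the products that occur are integrable, and the sum vanishes by \eqref{eq:EL}.
\end{proof}

\section{The Euler--Lagrange equations for Kaluza--Klein targets}\label{sec:EL}

\subsection{The reduced equations}
Let $Y$ be a flat torus or a Euclidean space, and let $V$ be a Euclidean vector space. Let $a=a_i\,dy^i$ be a smooth $\so(V)$-valued one-form on $Y$, with curvature $F_{ij}=\partial_ia_j-\partial_ja_i+[a_i,a_j]$. Denote by $\mathbb S$ the unit sphere of $V\oplus\R$ and by $o=(0,1)$ its pole. We let $\so(V)$ act trivially on $\R$, and equip $Y\times\mathbb S$ with the metric
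\[
g_a=|dy|^2+|dz+az|^2,\qquad (y,z)\in Y\times\mathbb S.
\]
A map $u:M\to Y$ and a field $\psi:M\to\Sigma\otimes V$ determine the map $\phi=(u,o)$ and a spinor along it, because $V=T_o\mathbb S$. Put
\begin{equation}\label{eq:res}
A=u^*a,\qquad \nabla_\alpha=\partial_\alpha+A_\alpha,\qquad
\cE_i=\Delta u^i-\tfrac12\ip{\psi}{e_\alpha\cdot F_{ij}(u)\psi}\,\partial_\alpha u^j .
\end{equation}
We call $\cE$ the \emph{residual}.

\begin{prop}\label{prop:red}
The pair $((u,o),\psi)$ is (weakly) Dirac-harmonic for $g_a$ if and only if $e_\alpha\cdot\nabla_\alpha\psi=0$ and $\cE=0$ hold (weakly). If $u$ and $\psi$ are smooth and satisfy the first equation, then
\begin{equation}\label{eq:divT}
\partial_\alpha T_{\alpha\beta}=\cE\cdot\partial_\beta u .
\end{equation}
\end{prop}
\begin{proof}
The reflection $-1$ of $V$ induces an isometry of $g_a$, and $Y\times\{o\}$ is a component of its fixed set. Hence $Y\times\{o\}$ is totally geodesic, and along it the components of the curvature tensor with an odd number of normal entries vanish. The induced metric is $|dy|^2$. The Koszul formula shows that the normal bundle $Y\times V$ has connection $d+a$, and so curvature $F$. Thus the second equation in \eqref{eq:EL} is trivial for normal $\xi$, and reads $\cE=0$ for tangential $\xi$.

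The first two terms of \eqref{eq:T} have divergence $\Delta u\cdot\partial_\beta u$. When $\D\psi=0$, the last has divergence
\[
\tfrac12\ip{\psi}{e_\alpha\cdot[\nabla_\alpha,\nabla_\beta]\psi}=-\tfrac12\ip{\psi}{e_\alpha\cdot F_{ij}\psi}\,\partial_\beta u^i\,\partial_\alpha u^j .
\]
This proves \eqref{eq:divT}.
\end{proof}

\subsection{Prescribing the connection}
We now keep $u$ and $\psi$ fixed and vary the connection. Suppose that smooth functions $\Gamma_1,\dots,\Gamma_m$ on $M$, with values in $\so(V)$, satisfy
\begin{equation}\label{eq:Gamma}
\tfrac12\ip{\psi}{e_\alpha\cdot\Gamma_\beta\psi}=\delta_{\alpha\beta},\qquad
b_{\alpha\beta}\,e_\alpha\cdot\Gamma_\beta\psi=0\quad\text{for all symmetric trace-free }b.
\end{equation}

\begin{lem}\label{lem:moves}
Let $u,\psi$ be smooth and assume \eqref{eq:Gamma}.
\begin{enumerate}
\item If $b$ is a symmetric trace-free tensor field, then adding $b_{\alpha\beta}\Gamma_\beta\,dx^\alpha$ to $A$ does not change $\D\psi$, and adds $b$ to $T$.
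\item Let $\mu$ be a smooth function on $Y$ with $\mu\circ u=0$. Let $\omega$ be a smooth $\so(V)$-valued one-form on $Y$ with $u^*\omega=\frac1m\Gamma_\alpha\,dx^\alpha$ on $u^{-1}(\supp\mu)$. Then adding $\mu\omega$ to $a$ does not change $A$, and replaces $\cE$ by $\cE-(\nabla\mu)\circ u$.
\end{enumerate}
\end{lem}
\begin{proof}
The first assertion is immediate from \eqref{eq:Gamma}. In the second, the curvature changes by $d\mu\wedge\omega$ along the image of $u$. Since $d\mu(\partial_\alpha u)=0$, the matrix $F_{ij}\partial_\alpha u^j$ changes by $\frac1m\partial_i\mu\,\Gamma_\alpha$. Now use \eqref{eq:res} and \eqref{eq:Gamma}.
\end{proof}

From now on $m\ge4$ and $V=\Sigma\oplus\Sigma\oplus\Sigma$. We identify $\Sigma\otimes V$ with $\operatorname{Hom}(\Sigma,V)$, with inner product $\tr(\psi^T\chi)$. Then $\so(V)$ acts from the left, and $e_\alpha\cdot\psi=\psi\gamma_\alpha$ for skew matrices $\gamma_\alpha$ satisfying $\gamma_\alpha\gamma_\beta+\gamma_\beta\gamma_\alpha=-2\delta_{\alpha\beta}$. Write $\gamma(c)=c_\alpha\gamma_\alpha$. We have
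\begin{equation}\label{eq:cliff}
\tr(\gamma_\alpha\gamma_\beta)=-\sigma\delta_{\alpha\beta},\qquad
[\gamma(c),\gamma_\alpha]\gamma_\alpha=-(2m-2)\gamma(c),\qquad
\tr(\gamma_\alpha\gamma_\beta\gamma_\delta)=0 .
\end{equation}
The last identity holds because, for $m\ge4$, the product anticommutes with one of the $\gamma$'s.

For a smooth complex function $W=W^1+iW^2$, define the block columns
\[
\iota=\begin{pmatrix}I\\0\\0\end{pmatrix},\qquad
\Psi[W]=\begin{pmatrix}0\\ \gamma(\nabla W^1)\\ \gamma(\nabla W^2)\end{pmatrix}.
\]
Let $\psi$ be either $\Psi[W]$ or $\iota+\Psi[W]$. Then $\psi^T\psi=\lambda I$, with $\lambda=|\nabla W|^2$ or $\lambda=1+|\nabla W|^2$ respectively. Assume $\lambda>0$. By \eqref{eq:cliff}, condition \eqref{eq:Gamma} holds for
\begin{equation}\label{eq:Gammas}
\Gamma_\alpha=-\frac{2}{\sigma\lambda^2}\,\psi\gamma_\alpha\psi^T .
\end{equation}
If $\psi=\iota+\Psi[W]$, it also holds for the constant matrices $\Gamma^0_\alpha=-\frac2\sigma\iota\gamma_\alpha\iota^T$, since $\iota^T\psi=I$.

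\begin{lem}\label{lem:conn}
Put $c=\lambda^{-1}\sum_{l=1}^2\Delta W^l\,\nabla W^l$ and $P=\p\psi-\psi\gamma(c)$. The $\so(V)$-valued one-form $A[\psi]$ with components
\begin{equation}\label{eq:A}
A_\alpha=\frac1\lambda\Bigl(\frac1{2m-2}\,\psi[\gamma(c),\gamma_\alpha]\psi^T+\frac1m\bigl(P\gamma_\alpha\psi^T+\psi\gamma_\alpha P^T\bigr)\Bigr)
\end{equation}
vanishes wherever $\Delta W=0$. For this connection, $\D\psi=0$ and $\ip{\psi}{e_\alpha\cdot\nabla_\beta\psi}=0$ for all $\alpha,\beta$.
\end{lem}
\begin{proof}
The matrices \eqref{eq:A} are skew. The blocks of $\p\psi=\partial_\alpha\psi\,\gamma_\alpha$ are $0$, $-\Delta W^1I$ and $-\Delta W^2I$. This gives the vanishing statement. It also gives $\psi^T\p\psi=\lambda\gamma(c)$, so that $\psi^TP=0$. Therefore
\[
A_\alpha\psi=\tfrac1{2m-2}\psi[\gamma(c),\gamma_\alpha]+\tfrac1mP\gamma_\alpha,\qquad
A_\alpha\psi\gamma_\alpha=-\psi\gamma(c)-P=-\p\psi .
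\]
Both $\psi^T\partial_\beta\psi$ and $\psi^TA_\beta\psi$ are linear combinations of products of two $\gamma$'s. Hence $\tr(\psi^T\nabla_\beta\psi\,\gamma_\alpha)=0$ by \eqref{eq:cliff}.
\end{proof}

Let $\mathfrak g\subset\so(V)$ be the subalgebra of matrices whose first block row and first block column vanish. For $\psi=\Psi[W]$, the matrices \eqref{eq:Gammas} and \eqref{eq:A} lie in $\mathfrak g$.

\section{The discontinuity of stationary Dirac-harmonic maps}\label{sec:sing}

\subsection{A periodic string}
Write $x=(x',t)\in Z=\R^{m-1}\times\T^1$ and $r=|x'|$. Choose a smooth positive radial function $\kappa$ on $\R^{m-1}$ with
\[
\kappa'(r)<0\ \text{ for }r>0,\qquad \kappa''(0)<0,\qquad \Delta\kappa=\kappa\ \text{ for }r\ge1,
\]
all of whose derivatives are $O(e^{-r})$. Such a function is obtained by modifying the fundamental solution of $1-\Delta$ in the unit ball. Set
\[
W=e^{it}\kappa,\qquad w=e^{it}(\kappa,\nabla\kappa):Z\to\C^m .
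\]
Both are harmonic for $r\ge1$, and $|\nabla W|\ge\kappa>0$.

The first component of $w$ determines $r$ and $t$. The remaining components then determine $x'$. The same argument applied to $dw$, together with $\kappa''(0)\ne0$ on the axis, shows that $w$ is an immersion. Since $w\to0$ as $r\to\infty$, it is a proper embedding of $Z$ into $\C^m\setminus\{0\}$.

\begin{prop}\label{prop:string}
There is a smooth $\mathfrak g$-valued one-form $a^0$ on $\C^m$, compactly supported in $\C^m\setminus\{0\}$, for which $(w,\Psi[W])$ solves $\D\psi=0$ and $\cE=0$ on $Z$.
\end{prop}
\begin{proof}
Let $\psi=\Psi[W]$. By Lemma~\ref{lem:conn}, the connection $A[\psi]$ solves the Dirac equation, and its stress-energy tensor has no spinor part. The divergence of that tensor is therefore $\Delta w\cdot\partial_\beta w$.

Write $w=e^{it}w_0(x')$ with $w_0$ real. Then $\Delta w\cdot\partial_tw=0$. For $\beta<m$, the functions $\Delta w\cdot\partial_\beta w=(\Delta w_0-w_0)\cdot\partial_\beta w_0$ form a smooth $O(m-1)$-invariant vector field that vanishes for $r\ge1$. So they equal $\partial_\beta Q$ for a smooth function $Q(x')$ that vanishes for $r\ge1$. The tensor
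\[
b=-Q\operatorname{diag}(1,\dots,1,1-m)
\]
is symmetric and trace-free, and $\partial_\alpha b_{\alpha\beta}=-\Delta w\cdot\partial_\beta w$ for every $\beta$. With $\Gamma_\alpha$ from \eqref{eq:Gammas}, put $A=A[\psi]+b_{\alpha\beta}\Gamma_\beta\,dx^\alpha$. This form is $\mathfrak g$-valued and compactly supported. By Lemma~\ref{lem:moves}(1), it satisfies $\D\psi=0$ and $\partial_\alpha T_{\alpha\beta}=0$.

Using a tubular neighborhood of $w(Z)$, choose a $\mathfrak g$-valued form $a$, compactly supported in $\C^m\setminus\{0\}$, with $w^*a=A$. By \eqref{eq:divT} its residual $\cE$ is normal to $w(Z)$. For large $r$ we have $\cE=\Delta w=0$. Hence there is $\mu\in C_c^\infty(\C^m\setminus\{0\})$ with $\mu\circ w=0$ and $(\nabla\mu)\circ w=\cE$. Choose a $\mathfrak g$-valued form $\omega$ with $w^*\omega=\frac1m\Gamma_\alpha dx^\alpha$ on the compact set $w^{-1}(\supp\mu)$. By Lemma~\ref{lem:moves}(2), the form $a^0=a+\mu\omega$ has the required properties.
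\end{proof}

\begin{rmk}
The smooth solutions $(w(kx),k^{1/2}\Psi[W](kx))$ all have the same target. Their scaled energy $r^{2-m}\int_{B_r}(|\nabla\phi|^2+|\psi|^4)$ is of order $1$ at $r=1/k$ and of order $k^{3-m}$ at $r=1$. So for $m\ge4$ this quantity is far from monotone, and its smallness on one ball gives no gradient bound.
\end{rmk}

\subsection{The superposition of strings}
Choose a ball $\mathcal B\subset\C^m$, centered at $0$, that contains $w(Z)$ and $\supp a^0$. Regard $2\mathcal B$ as a subset of a large flat torus $Y'$ of dimension $2m$. Let $Y=\T^m\times Y'$, with points $(x,y)$, and view $a^0$ as a form on $Y$. Fix $\varrho>0$ such that $\{|y|\le\varrho\}\subset\mathcal B$ and $a^0=0$ on this set. Fix $\vartheta\in C_c^\infty(2\mathcal B)$ equal to $1$ on $\mathcal B$.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
\emph{Step 1: the fields.} Since $K$ is closed and nowhere dense, there are distinct points $x_j\in\T^{m-1}\setminus K$ whose set of accumulation points is exactly $K$. Choose $d_j\in(0,1)$ such that the closed balls $\overline B_{3d_j}(x_j)$ are disjoint and miss $K$. Let $\eta_j(x')$ be a cut-off function, equal to $1$ on $B_{d_j}(x_j)$ and supported in $B_{2d_j}(x_j)$, with $|\nabla^l\eta_j|\le C_ld_j^{-l}$. For an integer $k_j\ge\max(2^j,2/d_j)$, to be fixed below, put
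\[
w_j=\eta_j\,w\bigl(k_j(x'-x_j),k_jt\bigr),\qquad
W_j=k_j^{-1/2}\eta_j\,W\bigl(k_j(x'-x_j),k_jt\bigr).
\]
We take $k_j$ so large that $|w_j|<\varrho$ for $|x'-x_j|\ge d_j/2$. Define
\[
u^J=\Bigl(x,\sum_{j\le J}w_j\Bigr),\qquad \psi^J=\iota+\sum_{j\le J}\Psi[W_j].
\]

\emph{Step 2: the Dirac equation.} Let $U_j=\{d_j\le|x'-x_j|\le2d_j\}\subset\T^m$. Define a one-form $A^j$ on $\T^m$ to be $A[\iota+\Psi[W_j]]$ for $|x'-x_j|>d_j/2$, and zero elsewhere. By Lemma~\ref{lem:conn} it is smooth and supported in $U_j$. Consider the connection $a^0+\sum_{j\le J}A^j$ on $Y$.

On $\{|x'-x_j|<d_j\}$, the pair $(u^J,\psi^J)$ solves both equations. This follows from Proposition~\ref{prop:string} and scaling, since $a^0$ is $\mathfrak g$-valued and involves neither $x$ nor $dx$. Near $U_j$, the form $a^0$ vanishes in a neighborhood of the image of $u^J$, so $\D\psi^J=0$ by Lemma~\ref{lem:conn}. At all remaining points both equations are trivial.

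Hence $\D\psi^J=0$ on $\T^m$, and the residual is $\sum_{j\le J}\cE^j$. Here $\cE^j$ is smooth, supported in $U_j$, and independent of the other strings. Denote its $y$-component by $\cE^j_y$.

\emph{Step 3: removing the residual.} Put $h^j_\beta=\cE^j\cdot\partial_\beta(x,w_j)$. By \eqref{eq:divT}, $h^j$ equals the divergence of $T$ on $\{|x'-x_j|<3d_j\}$. Since $T$ is constant near the boundary of this set, $h^j$ has mean zero. The operator $\Delta+(1-\frac2m)\nabla\dv$ is elliptic, and on $\T^m$ it is invertible on vector fields of mean zero. Solve
\[
\Delta X+\bigl(1-\tfrac2m\bigr)\nabla\dv X=-h^j,\qquad
b^j_{\alpha\beta}=\partial_\alpha X_\beta+\partial_\beta X_\alpha-\tfrac2m\delta_{\alpha\beta}\dv X .
\]
Then $b^j$ is symmetric and trace-free, and $\partial_\alpha b^j_{\alpha\beta}=-h^j_\beta$. Set
\[
\mu^j(x,y)=\vartheta(y)\,\cE^j_y(x)\cdot(y-w_j(x)),
\]
and define
\begin{equation}\label{eq:aJ}
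a^J=a^0+\sum_{j\le J}\Bigl(A^j+b^j_{\alpha\beta}\Gamma^0_\beta\,dx^\alpha+\tfrac1m\mu^j\,\Gamma^0_\alpha\,dx^\alpha\Bigr).
\end{equation}
We claim that $(u^J,\psi^J)$ solves both equations for $a^J$.

First add the terms containing $b^j$. By Lemma~\ref{lem:moves}(1) the Dirac equation persists and $T$ becomes divergence-free. By \eqref{eq:divT} the new residual $\cE'$ is normal to the graph $u^J(\T^m)$. The added terms involve only $x$ and $dx$, and $\Gamma^0_\beta$ commutes with $\mathfrak g$. So they do not change the components $F(\partial_{y^i},\cdot)$ of the curvature. The $y$-component of $\cE'$ is therefore still $\sum_{j\le J}\cE^j_y$.

The function $\mu=\sum_{j\le J}\mu^j$ vanishes on the graph. Its gradient is normal there, and has the same $y$-component as $\cE'$. A normal vector to a graph is determined by its $y$-component, so $\cE'=(\nabla\mu)\circ u^J$. Lemma~\ref{lem:moves}(2) now proves the claim. By Proposition~\ref{prop:red}, $((u^J,o),\psi^J)$ is a smooth Dirac-harmonic map for $g_J=g_{a^J}$, and its stress-energy tensor is divergence-free.

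\emph{Step 4: the limit.} Fix $j$ and let $k_j\to\infty$. On $U_j$, every derivative of $w_j$ and $W_j$ tends to zero, by exponential decay. Hence $A^j$, $\cE^j$, $h^j$, $b^j$ and $\mu^j$ tend to zero in $C^\infty$. We fix $k_j$ so large that the $j$-th summand in \eqref{eq:aJ} has $C^j$-norm at most $2^{-j}$. Then $a^J$ converges in $C^\infty$ to a smooth form $a$. Put $g=g_a$.

Since $k_jd_j\ge2$, scaling gives
\[
\|\nabla w_j\|_{L^q}\le Ck_j^{1-\frac{m-1}q},\qquad
\|\nabla W_j\|_{L^p}\le Ck_j^{\frac12-\frac{m-1}p},\qquad
\|\nabla^2W_j\|_{L^q}\le Ck_j^{\frac32-\frac{m-1}q}.
\]
As $k_j\ge2^j$, the pairs $(u^J,\psi^J)$ converge strongly to a pair $(u,\psi)$ in all the spaces listed in (2). Because $m\ge4$, these include $W^{1,2}\times(W^{1,4/3}\cap L^4)$. The nonlinear terms of both equations, and the tensors $T$, therefore converge in $L^1$. Thus $(\phi,\psi)$, with $\phi=(u,o)$, is a stationary Dirac-harmonic map into $(Y\times\mathbb S,g)$, and (2) and (3) hold.

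Outside $K\times\T^1$ the sums are locally finite, so the pair is smooth there. On the circle $\{x_j\}\times\T^1$, the $y$-component of $u$ is $e^{ik_jt}(\kappa(0),0)$, and $u$ is continuous near this circle. Every neighborhood of a point of $K\times\T^1$ contains a full period of one of these curves. The essential oscillation of $u$ at such a point is therefore at least $2\kappa(0)$. This proves (1). Finally, closed nowhere dense subsets of $\T^{m-1}$ can have measure arbitrarily close to full.
\end{proof}

\section{The partial regularity in dimension three}\label{sec:three}

In this section $m=3$, the pair $(\phi,\psi)$ is a stationary Dirac-harmonic map on $B_1$, and $N,p$ are as in Theorem~\ref{thm:C}. Constants $C$ depend only on $N$ and $p$, and $\cM$ is the Hardy--Littlewood maximal operator. For $s\in(0,1]$ we consider the condition
\begin{equation}\tag{$H_s$}
\int_{B_1}|\nabla\phi|^2\le s^{3/2},\qquad \|\psi\|_{L^{12/5}(B_1)}\le s^{2/5},\qquad \int_{B_1}|\psi|^4+|\psi|^p\le s^{-1}.
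\end{equation}
The last bound permits the spinor to be large. Our goal is the following decay estimate.

\begin{prop}\label{prop:decay}
There are $\theta,s_0\in(0,1)$ such that, if $(H_s)$ holds with $s\le s_0$, then the rescaling from $B_\theta$ satisfies $(H_{\theta s})$.
\end{prop}

Let $\Pi_t$ denote the plane $\{x_\alpha=t\}$, for $\alpha\in\{1,2,3\}$. An estimate with a constant $C_\ell$ is said to hold \emph{on most planes} if, for each $\ell\in(0,1)$ and each $\alpha$, it holds on $\Pi_t$ for all $t$ outside a set of measure at most $\ell$.

\subsection{Estimates of the spinor}

\begin{lem}\label{lem:spinor}
Assume $(H_s)$. Then $\psi=h+\chi$ in $B_{1/2}$, where $\p h=0$ and the following hold.
\begin{enumerate}
\item $\|h\|_{C^1(B_{1/2})}\le Cs^{2/5}$ and $\|\chi\|_{L^{12/5}(\R^3)}+\|\nabla\chi\|_{L^{4/3}(\R^3)}\le Cs^{1/2}$.
\item On most planes, $\int_{\Pi_t\cap B_{1/2}}|S(\psi)-S(h)|\le C_\ell s^{38/25}$.
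\item There are countably many balls $B_{r_i}(x_i)$ with $\sum r_i\le Cs^{2/3}$ and
\[
\int_{B_{1/2}\setminus\bigcup B_{r_i}(x_i)}|\psi|^4\le Cs^{2/3}.
\]
\end{enumerate}
\end{lem}
\begin{proof}
Take $\eta\in C_c^\infty(B_1,[0,1])$ equal to $1$ on $B_{3/4}$. Let $\chi$ be the convolution of $G=\eta\,\p\psi$ with the fundamental solution of $\p$, and put $h=\psi-\chi$. Then $\p h=0$ in $B_{3/4}$. By \eqref{eq:ext} we have $|G|\le C|\nabla\phi||\eta\psi|$, so H\"older's inequality gives
\begin{equation}\label{eq:G}
\|G\|_{L^{4/3}}\le Cs^{1/2},\qquad \|G\|_{L^{12/11}}\le Cs^{23/20}.
\end{equation}
The Calder\'on--Zygmund and Sobolev inequalities, with interior estimates for $h$, give (1). They also give $\|\chi\|_{W^{1,1}(B_1)}\le Cs^{23/20}$.

For (2), let $n(t)=\|\eta\psi\|_{L^4(\Pi_t)}$. We have $\|\nabla(\eta\psi)\|_{L^{4/3}}\le C\|\p(\eta\psi)\|_{L^{4/3}}\le Cs^{2/5}$. The Sobolev inequality in the plane then yields $\|n\|_{L^{4/3}}\le Cs^{2/5}$. Also $\|n\|_{L^4}\le s^{-1/4}$. Interpolating,
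\[
\|n\|_{L^{20/9}}\le\|n\|_{L^{4/3}}^{2/5}\|n\|_{L^4}^{3/5}\le Cs^{1/100}.
\]
By H\"older's inequality, $G$ has norm at most $Cs^{3/4+1/100}=Cs^{19/25}$ in $L_t^{20/19}(L^{4/3}(\Pi_t))$. By Lemma~\ref{lem:mixed}, so does $\nabla\chi$. For almost every $t$ we have $\chi\in L^{12/5}(\Pi_t)$, so the Sobolev inequality applies on $\Pi_t$. Chebyshev's inequality now gives, on most planes,
\[
\|\chi\|_{L^4(\Pi_t)}+\|\nabla\chi\|_{L^{4/3}(\Pi_t)}\le C_\ell s^{19/25},\qquad
\int_{\Pi_t\cap B_1}|\chi|+|\nabla\chi|\le C_\ell s^{23/20}.
\]
Since $|S(\psi)-S(h)|\le Cs^{2/5}(|\chi|+|\nabla\chi|)+C|\chi||\nabla\chi|$ in $B_{1/2}$, and $\frac25+\frac{23}{20}>\frac{38}{25}$, this proves (2).

For (3), call $x$ good if $\int_{B_r(x)}|G|^{4/3}\le r$ for all $r>0$. By Vitali's lemma and \eqref{eq:G}, the other points are covered by balls with $\sum r_i\le Cs^{2/3}$. At a good point, $\int_{B_r(x)}|G|\le Cr^{3/2}$. We split the convolution at radius $\rho$, as in \cite{Hed}, and obtain
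\[
|\chi(x)|\le C\bigl(\rho\,\cM G(x)+\rho^{-1/2}\bigr).
\]
Optimizing in $\rho$ gives $|\chi|^4\le C(\cM G)^{4/3}$ at good points. The maximal theorem, \eqref{eq:G} and (1) finish the proof.
\end{proof}

\subsection{The oscillation of the map on most planes}
Let $\bar\phi$ be the mean of $\phi$ over $B_1$.

\begin{prop}\label{prop:osc}
Assume $(H_s)$. On most planes, and for $s$ below a threshold depending only on $\ell$, $N$ and $p$, we have
\[
|\phi(x)-\bar\phi|\le C_\ell s^{5/8}
\]
at every Lebesgue point $x\in\Pi_t\cap B_{1/4}$ of $\phi$.
\end{prop}

This is the only place where we use that $N$ is homogeneous or that $p>4$.

\begin{proof}[Proof for homogeneous $N$]
Choose Killing fields $\xi_i$ spanning every tangent space of $N$. As in \cite{He}, there are smooth maps $Y_i:N\to\R^d$ with $X=\sum_i\ip X{\xi_i}Y_i$ for every tangent vector $X$. Lemma~\ref{lem:Noether} gives
\[
\nabla\phi=\sum_ij_i\,Y_i(\phi)+O(|\psi|^2),\qquad \dv j_i=0,\qquad |j_i|\le C(|\nabla\phi|+|\psi|^2).
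\]
Let $\rho_r$ be a standard radial mollifier, and let $r$ run through $\frac14,\frac18,\dots$. By Newton's theorem, $(\rho_r-\rho_{r/2})(\cdot-x)=-\Delta\zeta_r$ for a smooth function $\zeta_r$ supported in $\overline B_r(x)$, with $|\nabla\zeta_r|\le Cr^{-2}$. Since $\int j_i\cdot\nabla\zeta_r=0$, we may subtract from $Y_i(\phi)$ its mean over $B_r(x)$ when computing $\int\nabla\phi\cdot\nabla\zeta_r$. The boundedness of $Y_i$ and the Sobolev--Poincar\'e inequality for $W^{1,3/2}\subset L^3$ then give
\begin{equation}\label{eq:tele}
|(\rho_r-\rho_{r/2})*\phi(x)|\le Cr^2\Bigl(\fint_{B_r(x)}|\nabla\phi|^{3/2}\Bigr)^{4/3}+Cr\fint_{B_r(x)}|\psi|^2 .
\end{equation}

For $F\ge0$ and $y\in B_r(x)$, we have $\fint_{B_r(x)}F\le C\cM F(y)$. If $x\in\Pi_t$ and $q>1$, we integrate this over the disjoint annuli $\Pi_t\cap(B_r(x)\setminus B_{r/2}(x))$ and obtain
\begin{equation}\label{eq:plane}
\sum_rr^2\Bigl(\fint_{B_r(x)}F\Bigr)^q\le C_q\int_{\Pi_t}(\cM F)^q .
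\end{equation}
The integral of the right side over $t$ is at most $C_q\int F^q$. Take $F=|\nabla\phi|^{3/2}1_{B_1}$ and $q=\frac43$. On most planes, the first terms in \eqref{eq:tele} then sum to at most $C_\ell s^{3/2}$.

For the second terms write $\psi=h+\chi$. The contribution of $h$ is at most $Cs^{4/5}$. Put
\[
m_r=r^{1/2}\Bigl(\fint_{B_r(x)}|\chi|^2\Bigr)^{1/2},\qquad
n_r=r^{3/2}\Bigl(\fint_{B_r(x)}|\nabla\chi|^{6/5}\Bigr)^{5/6}.
\]
The Sobolev--Poincar\'e inequality for $W^{1,6/5}\subset L^2$ gives $m_{r/2}\le2^{-1/2}m_r+Cn_r$. By \eqref{eq:plane} with $F=|\nabla\chi|^{6/5}$ and $q=\frac{10}9$, we have $\sum n_r^{4/3}\le C_\ell s^{2/3}$ on most planes. Hence
\[
\sum_rm_r^2\le Cm_{1/4}^2+C\Bigl(\sum_rn_r^{4/3}\Bigr)^{3/2}\le C_\ell s .
\]
Finally, $|\rho_{1/4}*\phi(x)-\bar\phi|\le Cs^{3/4}$. Summing \eqref{eq:tele} gives $|\phi(x)-\bar\phi|\le C_\ell s^{3/4}$.
\end{proof}

For a general target we use the decay argument of Rivi\`ere and Struwe \cite{RS}, modified to allow an exceptional set. For a function $u$ put
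\[
e_u(x,r)=r\Bigl(\fint_{B_r(x)}|\nabla u|^{4/3}\Bigr)^{3/4}.
\]

\begin{lem}\label{lem:step}
There is an absolute constant $L\ge4$ with the following property. Let $u\in W^{1,2}(B_{2L},\R^d)$ solve $-\Delta u=\Omega\cdot\nabla u+f$ in $B_1$, where $\Omega$ is $\so(d)$-valued and $\|\Omega\|_{L^2(B_1)}\le\delta\le1$. Let $G\subset\R^3$ be a closed set containing $0$, and suppose that $e_u(y,r)\le\omega$ for all $y\in G\cap B_L$ and $r\le L$. Then, for $0<\vartheta<\frac12$,
\[
e_u(0,\vartheta)\le C\vartheta\omega+C\vartheta^{-2}\Lambda,\qquad
\Lambda:=\delta\omega+\|\nabla u\|_{L^2(B_L\setminus G)}+\|f\|_{L^1(B_1)} .
\]
\end{lem}
\begin{proof}
Take a Whitney decomposition of $\R^3\setminus G$ into cubes $Q$, with a partition of unity $\varphi_Q$ subordinate to the cubes $\frac98Q$. Let $u_Q$ be the mean of $u$ over $\frac98Q$. On $B_2$ put $\tilde u=u-\sum\varphi_Q(u-u_Q)$. Since $0\in G$, only cubes of bounded size occur.

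By Poincar\'e's inequality, $\tilde u\in W^{1,2}(B_2)$, and $\nabla\tilde u=\nabla u$ almost everywhere on $G$. On $Q$ we have $|\nabla\tilde u|\le C\fint_{Q^*}|\nabla u|$, where $Q^*$ is the union of the enlarged cubes meeting $Q$. The sets $Q^*$ miss $G$ and have bounded overlap. If $L$ is large, it follows that
\begin{equation}\label{eq:whitney}
\|\nabla(u-\tilde u)\|_{L^2(B_2)}\le C\|\nabla u\|_{L^2(B_L\setminus G)},\qquad
e_{\tilde u}(z,r)\le C\omega\quad\text{for }B_r(z)\subset B_2 .
\end{equation}
To see the second bound, let $y\in G$ be a nearest point to $z$. If $r\le|z-y|/2$, then $|\nabla\tilde u|\le C\omega/|z-y|$ on $B_r(z)$. Otherwise $B_r(z)$ and all the relevant sets $Q^*$ lie in $B_{Cr}(y)$, so that $e_{\tilde u}(z,r)\le Ce_u(y,Cr)$.

Take $P$ and $\Omega_P$ from Lemma~\ref{lem:gauge}, and put $X=P^{-1}\nabla u$. Then
\[
-\dv X=\Omega_P\cdot P^{-1}\nabla u+P^{-1}f,\qquad \curl X=\nabla P^{-1}\times\nabla u .
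\]
Test both equations with $\zeta\in C_c^\infty(B_1)$ satisfying $\|\nabla\zeta\|_{L^4}\le1$, so that $\|\zeta\|_{L^\infty}\le C$. On the right, split $u=\tilde u+(u-\tilde u)$. The entries of $\Omega_P$ and of $e_\alpha\times\nabla P^{-1}$ are divergence-free, with $L^2$-norm at most $C\delta$. So Lemma~\ref{lem:HB} and \eqref{eq:whitney} bound the terms containing $\tilde u$ by $C\delta\omega$. The other terms are at most $C\Lambda$, by H\"older's inequality.

Thus $\dv X$ and $\curl X$ have norm at most $C\Lambda$ in $W^{-1,4/3}(B_1)$. We use $\Delta X=\nabla\dv X-\curl\curl X$ and the Calder\'on--Zygmund inequality to write $X=X'+X''$, with $\|X'\|_{L^{4/3}(B_1)}\le C\Lambda$ and $X''$ harmonic in $B_1$. Since $|X|=|\nabla u|$, the mean value inequality gives
\[
e_u(0,\vartheta)\le C\vartheta(\omega+\Lambda)+C\vartheta^{-5/4}\Lambda.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:point}
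Let $p>4$. There are $\epsilon_1,\varrho\in(0,1)$, depending only on $N$ and $p$, with the following property. If $n\ge1$ is an integer and
\[
\int_{B_1}|\nabla\phi|^2\le\epsilon_1,\qquad \int_{B_r}|\psi|^p\le\epsilon_12^{-pn^2}r\quad\text{for all }r\le1,
\]
then $e_\phi(0,r)\le C2^{-n}$ for all $r\le\varrho^{n+1}$.
\end{lem}
\begin{proof}
Let $\nu=|\psi|^p1_{B_1}\,dx$ and $E(y,\rho)=\rho^{-1}\int_{B_\rho(y)}|\nabla\phi|^2$. For $B_\rho(y)\subset B_1$, H\"older's inequality shows that
\begin{equation}\label{eq:hold}
\nu(B_\rho(y))\le\lambda\rho\quad\Longrightarrow\quad
\rho^{-1/2}\|\psi\|^2_{L^4(B_\rho(y))}\le C\lambda^{2/p}\rho^{1-4/p}.
\end{equation}

\emph{Step 1: almost monotonicity.} Let $y\in B_{1/4}$ and $0<r\le\frac12$, and suppose that $\nu(B_\rho(y))\le\epsilon_1\rho$ for all $\rho\ge r$. We claim that
\begin{equation}\label{eq:AM}
E^*:=\sup_{r\le\rho\le1/2}E(y,\rho)\le C\epsilon_1^{2/p}.
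\end{equation}
Testing $\partial_\alpha T_{\alpha\beta}=0$ with radial vector fields gives, as in \cite{WX},
\[
\partial_\rho E(y,\rho)\ge-\rho^{-1}\int_{\partial B_\rho(y)}|\psi||\nabla\psi|\quad\text{for a.e. }\rho .
\]
For $r\le\rho\le\frac14$, the interior $L^{4/3}$-estimate for $\p$, together with \eqref{eq:ext} and \eqref{eq:hold}, gives
\[
\rho^{-1}\int_{B_\rho(y)}|\psi||\nabla\psi|\le C\rho^{-1/2}\|\psi\|^2_{L^4(B_{2\rho}(y))}\bigl(1+E(y,2\rho)^{1/2}\bigr)\le C\epsilon_1^{2/p}\rho^{1-4/p}\bigl(1+\sqrt{E^*}\bigr).
\]
Summing over dyadic annuli, we get $E^*\le C\epsilon_1+C\epsilon_1^{2/p}(1+\sqrt{E^*})$. This proves \eqref{eq:AM}.

\emph{Step 2: nested good sets.} Let $\vartheta<\frac12$ be chosen below, and put $\varrho=\vartheta/(2L)$. For $0\le k\le n$ define $\lambda_k=\epsilon_12^{-pnk}$ and
\begin{align*}
G_k&=\{y\in\R^3:\nu(B_\rho(y))\le\lambda_k\rho\text{ for all }\rho>0\},\\
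\omega_k&=\sup\{e_\phi(y,r):y\in G_k\cap B_{\varrho^{k+1}},\ r\le\varrho^{k+1}\}.
\end{align*}
The sets $G_k$ are closed and decreasing, and $0\in G_n$. By \eqref{eq:AM}, $\omega_0\le C$.

Let $k<n$, $x\in G_{k+1}\cap B_{\varrho^{k+2}}$ and $r\le\varrho^{k+2}$, and put $R=r/\vartheta$. Then $B_{LR}(x)\subset B_{\varrho^{k+1}}$. For $y\in B_{LR}(x)\setminus G_k$, let $r_y$ be the supremum of the radii $\rho$ with $\nu(B_\rho(y))>\lambda_k\rho$. Since $\nu(B_\rho(y))\le\lambda_{k+1}(\rho+LR)$, we have $r_y\le LR/15$. Moreover $\nu(B_{r_y}(y))=\lambda_kr_y$, and $E(y,5r_y)\le C$ by \eqref{eq:AM}. Vitali's lemma therefore gives
\[
\int_{B_{LR}(x)\setminus G_k}|\nabla\phi|^2\le C\lambda_k^{-1}\nu(B_{2LR}(x))\le C2^{-pn}R .
\]
By \eqref{eq:ext}, \eqref{eq:hold} and \eqref{eq:AM}, we also have
\[
R^{-1/2}\|\Omega\|_{L^2(B_R(x))}\le C\epsilon_1^{1/p},\qquad R^{-1}\|f\|_{L^1(B_R(x))}\le C\lambda_{k+1}^{2/p}\le C4^{-n}.
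\]
Apply Lemma~\ref{lem:step} to the rescaling from $B_R(x)$, with the rescaled set $G_k$. Taking the supremum over $x$ and $r$, we obtain
\[
\omega_{k+1}\le C\bigl(\vartheta+\vartheta^{-2}\epsilon_1^{1/p}\bigr)\omega_k+C\vartheta^{-2}4^{-n}.
\]
Choose first $\vartheta$ and then $\epsilon_1$ so that the coefficient of $\omega_k$ is at most $\frac12$. Then $\omega_n\le C2^{-n}$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:osc} for $p>4$]
Apply the one-dimensional weak type maximal inequality to
\[
t\longmapsto\int_{\Pi_t\cap B_1}s^{-3/2}|\nabla\phi|^2+s|\psi|^p,
\]
whose integral is at most $2$. On most planes, we get for all $x\in\Pi_t\cap B_{1/4}$ and $r\le\frac12$
\begin{equation}\label{eq:slab}
\int_{B_r(x)}|\nabla\phi|^2\le C_\ell s^{3/2}r,\qquad \int_{B_r(x)}|\psi|^p\le C_\ell s^{-1}r .
\end{equation}
In particular, $e_\phi(x,2^{-j})\le C_\ell s^{3/4}$ for all $j\ge1$.

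Now let $j\ge s^{-1/8}$. Put $n=[c\sqrt j]$, where $c^2=(p-4)/(8p)$, and rescale from $B_R(x)$ with $R=2^{-j/2}$. By \eqref{eq:slab}, the rescaled map has energy at most $C_\ell s^{3/2}$. The $p$-th power of the rescaled spinor has integral over $B_r$ at most $C_\ell s^{-1}2^{-(p-4)j/4}r$. If $s$ is small, the hypotheses of Lemma~\ref{lem:point} hold and $2^{-j/2}\le\varrho^{n+1}$, for all such $j$. Hence $e_\phi(x,2^{-j})\le C2^{-c\sqrt j}$. At a Lebesgue point, Poincar\'e's inequality now gives
\[
|\phi(x)-\bar\phi|\le Cs^{3/4}+C\sum_{j\ge1}e_\phi(x,2^{-j})
\le C_\ell s^{3/4-1/8}+C\sum_{j\ge s^{-1/8}}2^{-c\sqrt j}\le C_\ell s^{5/8}.\qedhere
\]
\end{proof}

\subsection{The decay of the energy}

\begin{proof}[Proof of Proposition~\ref{prop:decay}]
Let $H$ be the harmonic function on $B_{1/2}$ with the boundary values of $\phi$, and put $v=\phi-H$. Then $\|\nabla v\|_{L^2}\le s^{3/4}$, and
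\begin{equation}\label{eq:H}
|\nabla H|+|H-\bar\phi|\le Cs^{3/4}\quad\text{in }B_{1/4}.
\end{equation}
Take the balls of Lemma~\ref{lem:spinor}(3). Let $\zeta=\inf_i\zeta_i$, where $\zeta_i$ is a standard cut-off function equal to $0$ on $B_{r_i}(x_i)$ and to $1$ outside $B_{2r_i}(x_i)$. Then $\int|\nabla\zeta|^2\le C\sum r_i\le Cs^{2/3}$.

Let $v^\flat$ be obtained by truncating each component of $v$ at the heights $\pm s^{1/2}$. Test \eqref{eq:ext} with $\zeta v^\flat\in W^{1,2}_0\cap L^\infty(B_{1/2})$. Using Lemma~\ref{lem:spinor}(3), we find
\begin{equation}\label{eq:trunc}
\begin{split}
\int_{B_{1/2}}\zeta|\nabla v^\flat|^2&\le Cs^{1/2}\int_{B_{1/2}}|\nabla\phi|^2+\zeta|\psi|^2|\nabla\phi|+|\nabla\zeta||\nabla v|\\
&\le Cs^{1/2}\bigl(s^{3/2}+s^{3/4+1/3}\bigr)\le Cs^{19/12}.
\end{split}
\end{equation}

Let $\theta\le\frac1{16}$ and $\ell=\theta/100$. For each $\alpha$, discard the planes $\Pi_t$ that are exceptional in Lemma~\ref{lem:spinor}(2) or in Proposition~\ref{prop:osc}, and those that meet some $B_{2r_i}(x_i)$. For small $s$, this removes a set of $t$ of measure at most $3\ell$. Let $I$ be the set of $r\in(\theta,2\theta)$ for which none of the six planes $\{x_\alpha=\pm r\}$ has been discarded. Then $|I|\ge\theta/2$.

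Put $\mathcal A=\{x:|x|_\infty\in I\}\subset B_{1/4}$, where $|x|_\infty=\max_\alpha|x_\alpha|$. Almost everywhere on $\mathcal A$ we have $\zeta=1$. By \eqref{eq:H} and Proposition~\ref{prop:osc}, we also have $|v|\le C_\ell s^{5/8}<s^{1/2}$ there, if $s$ is small. So $\nabla v=\nabla v^\flat$ almost everywhere on $\mathcal A$. Combining \eqref{eq:H}, \eqref{eq:trunc} and Lemma~\ref{lem:spinor}(2), we obtain
\begin{equation}\label{eq:faces}
\int_{\mathcal A}|T-S(h)|\le C\theta^3s^{3/2}+Cs^{19/12}+C_\theta s^{38/25}.
\end{equation}

In $B_{1/2}$, the tensor $T-S(h)$ is integrable and divergence-free, with trace $-\frac12|\nabla\phi|^2$. Test it with the Lipschitz vector field $\varphi(|x|_\infty)\,x$, where $\varphi(r)=|I\cap(r,\infty)|/|I|$. We have $\varphi\ge0$, $\varphi=1$ on $[0,\theta]$, and $|r\varphi'(r)|\le4\cdot1_I(r)$ almost everywhere. Therefore
\[
\int_{B_\theta}|\nabla\phi|^2\le\int\varphi(|x|_\infty)|\nabla\phi|^2\le C\int_{\mathcal A}|T-S(h)| .
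\]
With \eqref{eq:faces} and Lemma~\ref{lem:spinor}(1), this gives
\begin{align*}
\theta^{-1}\int_{B_\theta}|\nabla\phi|^2&\le C\theta^2s^{3/2}+C_\theta s^{38/25},\\
\theta^{-3/4}\|\psi\|_{L^{12/5}(B_\theta)}&\le C\theta^{1/2}s^{2/5}+C_\theta s^{1/2},
\end{align*}
where $C$ is independent of $\theta$. The left sides are the first two quantities in $(H_{\theta s})$ for the rescaled pair. Since $\frac{38}{25}>\frac32$, we can fix first $\theta$ and then $s_0$ so that they are at most $(\theta s)^{3/2}$ and $(\theta s)^{2/5}$. The third condition holds because, for $q\ge4$, rescaling multiplies $\int_{B_\theta}|\psi|^q$ by $\theta^{q/2-3}\le\theta^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
If $\epsilon$ is small, then $(H_{s_0})$ holds on $B_1(x)$ for every $x\in B_1$. Iterating Proposition~\ref{prop:decay}, we get for these $x$ and all $r\le1$
\[
\int_{B_r(x)}|\nabla\phi|^2\le Cr^{5/2},\qquad \|\psi\|_{L^{12/5}(B_r(x))}\le Cr^{23/20}.
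\]
By \eqref{eq:ext} and H\"older's inequality, $\int_{B_r(x)}|\p\psi|\le Cr^{53/20}$. This exponent exceeds $2$, and the fundamental solution of $\p$ is $O(|x|^{-2})$. Hence $\psi$ is locally bounded in $B_1$. It follows that $r^{-1}\int_{B_r(x)}(|\nabla\phi|^2+|\psi|^4)\to0$ as $r\to0$, uniformly for $x\in B_{3/4}$. Theorem~\ref{thm:WX} gives smoothness.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
In case (i) put $p=4$. The function $|\nabla\phi|^2+|\psi|^p$ is locally integrable. By the standard covering argument,
\[
\lim_{r\to0}r^{-1}\int_{B_r(x)}|\nabla\phi|^2+|\psi|^p=0\quad\text{for $\mathcal H^1$-almost every }x\in M .
\]
At such a point, Theorem~\ref{thm:C} applies to the rescaling from $B_r(x)$ for small $r$, because $r^{p/2-3}\le r^{-1}$. The set of points near which $(\phi,\psi)$ is smooth is open, and we have shown that its complement is $\mathcal H^1$-null.
\end{proof}

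\appendix
\section{Coulomb gauge, Hardy--BMO duality and mixed norms}\label{sec:app}

The following three known results were used in Section~\ref{sec:three}. All balls lie in $\R^3$. The gauge in the first is obtained by minimization, and requires no smallness.

\begin{lem}[{\cite[Thm.~2.1]{Sc}}]\label{lem:gauge}
For every $\Omega\in L^2(B_1,\so(d)\otimes\R^3)$ there is $P\in W^{1,2}(B_1,SO(d))$ such that $\Omega_P=P^{-1}\nabla P+P^{-1}\Omega P$ is divergence-free and
\[
\|\nabla P\|_{L^2}+\|\Omega_P\|_{L^2}\le C\|\Omega\|_{L^2}.
\]
\end{lem}

The second is a form of the duality between the Hardy space and BMO. See \cite[Prop.~III.2]{Be} or \cite[Lem.~2.1]{Zh13}, where the divergence-free field is written as a curl.

\begin{lem}\label{lem:HB}
Let $X\in L^2(B_1,\R^3)$ be divergence-free, $w\in W^{1,2}_0\cap L^\infty(B_1)$ and $v\in W^{1,2}(B_2)$. Then
\[
\Bigl|\int_{B_1}w\,X\cdot\nabla v\Bigr|\le C\|X\|_{L^2}\|\nabla w\|_{L^2}\sup_{B_r(z)\subset B_2}e_v(z,r).
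\]
\end{lem}

The third applies to $\nabla\p^{-1}$, whose entries are constant linear combinations of products of two Riesz transforms.

\begin{lem}[\cite{BCP,Li}]\label{lem:mixed}
For $1<q_1,q_2<\infty$, the Riesz transforms of $\R^3=\R\times\R^2$ are bounded on $L^{q_1}(\R,L^{q_2}(\R^2))$.
\end{lem}

\begin{thebibliography}{CJLW06}
\bibitem[AZ18]{AZ} W. Ai and M. Zhu, \emph{Regularity for Dirac-harmonic maps into certain pseudo-Riemannian manifolds}, arXiv:1807.11207.
\bibitem[BCP62]{BCP} A. Benedek, A.-P. Calder\'on and R. Panzone, \emph{Convolution operators on Banach space valued functions}, Proc. Nat. Acad. Sci. U.S.A. \textbf{48} (1962), 356--365.
\bibitem[Bet93]{Be} F. Bethuel, \emph{On the singular set of stationary harmonic maps}, Manuscripta Math. \textbf{78} (1993), 417--443.
\bibitem[Bra17]{Br} V. Branding, \emph{On conservation laws for the supersymmetric sigma model}, Results Math. \textbf{72} (2017), 2181--2201.
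\bibitem[CJLW05]{CJLW05} Q. Chen, J. Jost, J. Li and G. Wang, \emph{Regularity theorems and energy identities for Dirac-harmonic maps}, Math. Z. \textbf{251} (2005), 61--84.
\bibitem[CJLW06]{CJLW06} Q. Chen, J. Jost, J. Li and G. Wang, \emph{Dirac-harmonic maps}, Math. Z. \textbf{254} (2006), 409--432.
\bibitem[CJWZ13]{CJWZ} Q. Chen, J. Jost, G. Wang and M. Zhu, \emph{The boundary value problem for Dirac-harmonic maps}, J. Eur. Math. Soc. \textbf{15} (2013), 997--1031.
\bibitem[Eva91]{Ev} L. C. Evans, \emph{Partial regularity for stationary harmonic maps into spheres}, Arch. Rational Mech. Anal. \textbf{116} (1991), 101--113.
\bibitem[Hed72]{Hed} L. I. Hedberg, \emph{On certain convolution inequalities}, Proc. Amer. Math. Soc. \textbf{36} (1972), 505--510.
\bibitem[H\'el91]{He} F. H\'elein, \emph{Regularity of weakly harmonic maps from a surface into a manifold with symmetries}, Manuscripta Math. \textbf{70} (1991), 203--218.
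\bibitem[JLY26]{JLY} W. Jiang, C. Li and W. Yu, \emph{Prescribed singular sets for stationary harmonic maps}, arXiv:2609.21443.
\bibitem[JWZ17]{JWZ} J. Jost, R. Wu and M. Zhu, \emph{Partial regularity for a nonlinear sigma model with gravitino in higher dimensions}, arXiv:1709.04525.
\bibitem[JZ25]{JZ} J. Jost and J. Zhu, \emph{Boundary partial regularity for a class of Dirac-harmonic maps}, arXiv:2501.17498.
\bibitem[Liz70]{Li} P. I. Lizorkin, \emph{Multipliers of Fourier integrals and bounds of convolution in spaces with mixed norms. Applications}, Math. USSR-Izv. \textbf{4} (1970), 225--255.
\bibitem[LY86]{LY} M. Loss and H.-T. Yau, \emph{Stability of Coulomb systems with magnetic fields III. Zero energy bound states of the Pauli operator}, Comm. Math. Phys. \textbf{104} (1986), 283--290.
\bibitem[Riv95]{Ri95} T. Rivi\`ere, \emph{Everywhere discontinuous harmonic maps into spheres}, Acta Math. \textbf{175} (1995), 197--226.
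\bibitem[Riv07]{Ri07} T. Rivi\`ere, \emph{Conservation laws for conformally invariant variational problems}, Invent. Math. \textbf{168} (2007), 1--22.
\bibitem[RS08]{RS} T. Rivi\`ere and M. Struwe, \emph{Partial regularity for harmonic maps and related problems}, Comm. Pure Appl. Math. \textbf{61} (2008), 451--463.
\bibitem[Sch10]{Sc} A. Schikorra, \emph{A remark on gauge transformations and the moving frame method}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{27} (2010), 503--515.
\bibitem[SZ13]{SZ} B. Sharp and M. Zhu, \emph{Regularity at the free boundary for Dirac-harmonic maps from surfaces}, arXiv:1306.4260.
\bibitem[WX09]{WX} C. Wang and D. Xu, \emph{Regularity of Dirac-harmonic maps}, Int. Math. Res. Not. (2009), 3759--3792; arXiv:0810.1958.
\bibitem[Zhu09]{Zh09} M. Zhu, \emph{Regularity for weakly Dirac-harmonic maps to hypersurfaces}, Ann. Global Anal. Geom. \textbf{35} (2009), 405--412.
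\bibitem[Zhu13]{Zh13} M. Zhu, \emph{Regularity for harmonic maps into certain pseudo-Riemannian manifolds}, J. Math. Pures Appl. \textbf{99} (2013), 106--123.
\end{thebibliography}
\end{document}
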